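\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,textwidth=145mm,textheight=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}

\title{A closed graph proof of Timmermann's theorem\\ on non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The non-empty members of the Fell compactification of a locally
  compact groupoid with Hausdorff unit space and open range and source
  maps form a locally compact Hausdorff groupoid. We give a short proof
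  of this theorem of Timmermann. Left translation of subsets is a
  closed relation, and compactness then yields both the existence and
  the continuity of the groupoid operations.
\end{abstract}

\section{Introduction}

In \cite{timmermann}, Timmermann used a compactification due to Fell
\cite{fell} to pass from a non-Hausdorff groupoid $G$ to a Hausdorff
groupoid $\frakH G$, now called the Hausdorff cover of $G$ \cite{bghl}.
His proof develops a criterion for extending maps by continuity,
extends actions of $G$ with its help, and finally derives the
continuity of the product from that of an action. We show that these
three stages can be omitted. Instead, we check on subbasic open sets
that the relation ``$x$ translates $B$ onto $C$'' is closed, and then
project three times along a compact factor. The first projection gives
the coset property, the second the existence of products, and the
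third their continuity. The hypotheses are those of \cite{timmermann};
in particular, $G$ need not be \'etale or second countable.
Section~\ref{section:relations} compares the argument with earlier
ones. We begin with the topological facts that it uses.

\paragraph{Fell's space}
\emph{Compact} means quasi-compact and Hausdorff. Let $X$ be a
\emph{locally compact} space, that is, one in which all points have
compact neighbourhoods. Then points are closed, and the compact
neighbourhoods of a point form a neighbourhood base. A net in $X$ is
\emph{primitive} if it converges to each of its cluster points. Write
$\frakK X$ for the collection of limit sets of such nets, and give it
the topology generated by
\[
  \cU_V=\{A\in\frakK X \mid A\cap V\neq\emptyset\}
  \quad\text{and}\quad
  \cU^Q=\{A\in\frakK X \mid A\cap Q=\emptyset\}
\]
for open $V\subseteq X$ and quasi-compact $Q\subseteq X$. The members
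of $\frakK X$ are closed subsets of $X$, and a homeomorphism of $X$
induces one of $\frakK X$. We need only the following result from
\cite{fell}:
\begin{quote}
  \emph{The space $\frakK X$ is compact Hausdorff, and the singletons
  $\{x\}$, $x\in X$, form a dense subset of it.}
\end{quote}
We write $x$ for $\{x\}$ and thus regard $X$ as a dense subset of
$\frakK X$, in general not as a subspace. The set
$\frakH X=\frakK X\setminus\{\emptyset\}$ is open in $\frakK X$, so it
is locally compact and Hausdorff.

\paragraph{Closed projections}
Compactness will enter through a textbook lemma.

\begin{lemma}\label{lemma:projection}
  Let $Y$ be a topological space and $Z$ a compact space. Then the
  projection $Y\times Z\to Y$ is closed, and every map $f\colon Y\to Z$
  with closed graph is continuous.
\end{lemma}
\begin{proof}
  If a closed subset of $Y\times Z$ misses $\{y\}\times Z$, then by
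  compactness it misses $U\times Z$ for some neighbourhood $U$ of $y$.
  This proves the first claim. For closed $F\subseteq Z$, the set
  $f^{-1}(F)$ is the projection of the intersection of the graph with
  $Y\times F$, and so is closed.
\end{proof}

\section{The groupoid structure}

From now on, $G$ is a locally compact topological groupoid whose unit
space $G^0$ is Hausdorff and whose range and source maps
$r,s\colon G\to G^0$ are open. For $A,B\subseteq G$, put
\[
  AB=\{ab \mid a\in A,\ b\in B,\ s(a)=r(b)\},\qquad
  A^{-1}=\{a^{-1}\mid a\in A\}.
\]
This product of subsets is associative, and $(AB)^{-1}=B^{-1}A^{-1}$.

\begin{theorem}[Timmermann {\cite[Theorem 2.2]{timmermann}}]
  \label{theorem:main}
  With range, source, product and inverse
  \[
    \frakr(A)=AA^{-1},\qquad \fraks(A)=A^{-1}A,\qquad
    \frakm(A,B)=AB,\qquad \fraki(A)=A^{-1},
  \]
  the space $\frakH G$ is a locally compact Hausdorff groupoid. Its
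  unit space is the closure of $G^0$ in $\frakH G$.
\end{theorem}

Two lemmas prepare the proof. Let $B,C\subseteq G$. We say that an
element $x\in G$ \emph{carries $B$ to $C$} if
\[
  xB=C \quad\text{and}\quad x^{-1}C=B,
\]
and that a set $A\subseteq G$ does so if each of its elements does.
Taking unions over the elements of $A$, we see that
\begin{equation}\label{eq:union}
  \text{if $A\neq\emptyset$ carries $B$ to $C$, then $AB=C$ and
  $A^{-1}C=B$.}
\end{equation}

\begin{lemma}\label{lemma:closed}
  The following sets are closed in the respective product spaces:
  \begin{align*}
    R&=\{(x,B,C)\in G\times\frakK G\times\frakK G \mid
         x \text{ carries } B \text{ to } C\},\\
    T&=\{(A,B,C)\in \frakK G\times\frakK G\times\frakK G \mid
         A \text{ carries } B \text{ to } C\}.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $S$ consist of those $(x,B,C)\in G\times\frakK G\times\frakK G$
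  for which $xb$ is defined and lies in $C$ for every $b\in B$. A triple
  $(x,B,C)$ belongs to $R$ exactly when both $(x,B,C)$ and
  $(x^{-1},C,B)$ belong to $S$. Hence $R$ is closed if $S$ is.

  Let $(x,B,C)\notin S$, and choose $b\in B$ such that $xb$ is undefined
  or lies outside $C$. There are open sets $U\ni x$, $V\ni b$ and a
  compact set $Q$ with
  \[
    UV\subseteq Q\subseteq G\setminus C.
  \]
  Indeed, if $s(x)\neq r(b)$, we can arrange $UV=Q=\emptyset$ because
  $G^0$ is Hausdorff. Otherwise, take a compact neighbourhood $Q$ of
  $xb$ that avoids the closed set $C$, and use the continuity of the
  product. The neighbourhood $U\times\cU_V\times\cU^Q$ of $(x,B,C)$
  misses $S$: if $(x',B',C')$ lies in it and $b'\in B'\cap V$, then
  $x'b'$ is undefined or lies in $Q$, hence outside $C'$. So $S$ and $R$
  are closed.

  If $(A,B,C)\notin T$, then $(a,B,C)\notin R$ for some $a\in A$. Choose
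  open sets $U\ni a$ and $\cW\ni(B,C)$ such that $U\times\cW$ misses
  $R$. Then the neighbourhood $\cU_U\times\cW$ of $(A,B,C)$ misses $T$.
\end{proof}

\begin{lemma}\label{lemma:existence}
  \begin{enumerate}
  \item Every $A\in\frakH G$ carries $A^{-1}A$ to $A$. In particular,
    $AA^{-1}A=A$.
  \item If $x\in G$, $B\in\frakH G$ and $xB\neq\emptyset$, then
    $xB\in\frakH G$ and $x$ carries $B$ to $xB$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. By Lemmas \ref{lemma:closed} and \ref{lemma:projection}, the set of
  all $A\in\frakK G$ such that $(A,H,A)\in T$ for some $H$ is closed. It
  contains every $x\in G$, with $H=s(x)$, so by density it is all of
  $\frakK G$. For $A\neq\emptyset$, \eqref{eq:union} gives $H=A^{-1}A$
  and $AH=A$.

  2. We must show that $(x,B)$ lies in the projection of $R$ to its
  first two factors. This projection is closed by the same lemmas, and
  it contains every composable pair $(x',y)$ in $G$, since $x'$ carries
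  $y$ to $x'y$. So it suffices to find such a pair in each open
  neighbourhood $U\times\cW$ of $(x,B)$. The set $V=r^{-1}(s(U))$ is
  open because $s$ is open, and it meets $B$ because
  $xB\neq\emptyset$. By density, the neighbourhood $\cW\cap\cU_V$ of $B$
  contains some $y\in G$. Then $y\in V$, so $r(y)=s(x')$ for some
  $x'\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  Inversion is a homeomorphism of $G$, so $\fraki$ is a homeomorphism
  of $\frakH G$. Let $P$ be the space of pairs
  $(A,B)\in\frakH G\times\frakH G$ with $A^{-1}A=BB^{-1}$.

  Let $(A,B)\in P$ and $a\in A$. By Lemma \ref{lemma:existence}.1, we
  have $aA^{-1}A=A$, $a^{-1}A=A^{-1}A$ and $A^{-1}AB=BB^{-1}B=B$.
  Multiplying the first two equations on the right by $B$ gives
  \[
    aB=AB \quad\text{and}\quad a^{-1}AB=B.
  \]
  Thus $A$ carries $B$ to $AB$. Moreover, $AB=aB$ is non-empty because
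  $B$ is, so it lies in $\frakH G$ by Lemma \ref{lemma:existence}.2.
  Together with \eqref{eq:union}, this shows that $\frakm$ maps $P$ to
  $\frakH G$ and that its graph is $T\cap(P\times\frakK G)$. The graph
  is closed in $P\times\frakK G$, so $\frakm$ is continuous by Lemma
  \ref{lemma:projection}. As $(A,A^{-1})$ and $(A^{-1},A)$ always lie in
  $P$, the maps $\frakr(A)=\frakm(A,A^{-1})$ and
  $\fraks(A)=\frakm(A^{-1},A)$ also take values in $\frakH G$ and are
  continuous.

  For $(A,B)\in P$, we have $A^{-1}(AB)=B$ and
  $(AB)B^{-1}=AA^{-1}A=A$, and therefore $\fraks(AB)=\fraks(B)$ and
  $\frakr(AB)=\frakr(A)$. With associativity and $(A^{-1})^{-1}=A$,
  these identities are the groupoid axioms.

  The unit space is the fixed point set of $\fraks$, so it is closed in
  the Hausdorff space $\frakH G$, and it contains $G^0$. It is also the
  image of $\fraks$. Since $\fraks$ is continuous and maps the dense set
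  $G$ onto $G^0$, this image lies in the closure of $G^0$.
\end{proof}

The theorem does not assert that $\frakr$ and $\fraks$ are open. Some
authors include this in the definition of a locally compact groupoid,
and it follows from the same lemmas.

\begin{proposition}\label{proposition:open}
  The maps $\frakr,\fraks\colon\frakH G\to(\frakH G)^0$ are open.
\end{proposition}
\begin{proof}
  Let $D=\{(x,B)\in G\times\frakH G\mid xB\neq\emptyset\}$. By Lemma
  \ref{lemma:existence}.2, the map $D\to\frakK G$, $(x,B)\mapsto xB$,
  has graph $R\cap(D\times\frakK G)$, so it is continuous. Let
  $\cO\subseteq\frakH G$ be open, $A\in\cO$ and $a\in A$. Since
  $a\,\fraks(A)=A$, there are open sets $U\ni a$ and $\cW\ni\fraks(A)$
  such that $xB\in\cO$ for all $(x,B)\in D\cap(U\times\cW)$. With
  $V=r^{-1}(s(U))$, the set $\cW\cap\cU_V$ is a neighbourhood of
  $\fraks(A)$. For each unit $B$ in it, some $x\in U$ satisfies
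  $xB\neq\emptyset$. Then $xB\in\cO$ and
  $\fraks(xB)=B^{-1}(x^{-1}xB)=B^{-1}B=B$. Hence $\fraks(\cO)$ is open
  in $(\frakH G)^0$. Finally, $\frakr=\fraks\circ\fraki$.
\end{proof}

\section{Relations to earlier work}\label{section:relations}

\paragraph{The original proof}
Several ingredients above come from \cite{timmermann}. The identities
$A=aA^{-1}A=AA^{-1}A$ are Lemma 2.4 there, and the formula $AB=aB$ is
used there to show that products exist. The device of obtaining a
reverse inclusion by translating back appears in Lemma 2.3 of that
paper, and openness of $s$ is used to approximate by composable pairs
in its Proposition 2.1, which is in turn an analogue of a result of Tu
\cite[Proposition 3.10]{tu}.

The difference is that we study a relation before knowing that it is
the graph of a map. In \cite{timmermann}, the theorem rests on an
extension criterion (Lemma 1.1), the notion of a w-quasi-continuous
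map, a check that $r$ and $s$ are such maps (Lemma 2.5), a product rule
for primitive nets (Lemma 2.3), and the extension of actions
(Proposition 2.1). A further argument with reindexed nets then gives
the continuity of $\frakm$. Here, Lemma \ref{lemma:closed} and
compactness replace all of these, and no nets occur after the
definition of $\frakK G$.

\paragraph{Closed subgroups and coset groupoids}
The proof of Lemma \ref{lemma:closed} is modelled on the usual proof of
the fact, due to Chabauty \cite{chabauty} and Fell \cite{fell}, that
the closed subgroups of a locally compact group form a closed set in
the Fell topology. Following an idea of Mohsen \cite{mohsen}, Bradd,
Higson and Yuncken \cite[Section 2.2]{bhy} show that the cosets of a
closed, conjugation-invariant family of closed subgroups of a second
countable locally compact Hausdorff group form a locally compact
Hausdorff groupoid, with the same formulas as in Theorem
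\ref{theorem:main}. They deduce continuity from that of translation by
choosing convergent sequences of coset representatives. In their
setting, products exist by the definition of the groupoid, so there is
no counterpart to Lemma \ref{lemma:existence}.2. The proof of
Proposition \ref{proposition:open} adapts their argument for openness.

\paragraph{\'Etale groupoids}
Brix, Gonzales, Hume and Li \cite[Section 3]{bghl} and Hume
\cite{hume} describe the groupoid $\frakH G$ for \'etale $G$, referring
to \cite{timmermann} for its construction, and apply it to singular
ideals. For general $G$, we are not aware of an earlier proof of
Theorem \ref{theorem:main} other than the original one.

\end{document}
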